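\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\LQF}{\mathrm{LQF}}
\newcommand{\Vmax}{\overline{V}}
\newcommand{\Vmin}{\underline{V}}

\title{Robust Scheduling without Memory:\\ Order-Optimal Queues in Flexible Fork-Join Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scheduling policy is robust if it uses no arrival or service rates, and myopic if it looks only at the current queue lengths. Pedarsani, Walrand and Zhong gave a robust policy for flexible fork-join networks. It is rate stable when the service rates factorize, the server speeds are known and the servers cooperate. They conjectured that for general rates no myopic robust policy is throughput optimal, even with two queues and two servers.

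For every flexible fork-join network we construct one deterministic myopic policy that needs none of these assumptions and is optimal up to a constant factor at every time and every load. If the arrival rates have slack $\eps\ge0$, the expected total queue length $n$ slots after an empty start is of order $\min\{\sqrt n,1/\eps\}$. No policy achieves a smaller order, even with unlimited memory and knowledge of all rates.
\end{abstract}

\noindent\textbf{Keywords:} Robust Scheduling; Fork-Join Networks; Myopic Policies; Heavy Traffic

\section{Introduction}

When several servers can perform the same task, the capacity of a network depends on giving each server the work at which it is comparatively fast. A scheduler that is not told the service rates has to discover this assignment while the network runs. The usual approach is to keep estimates of the rates, or some other summary of the past. This paper asks how much is lost if the scheduler keeps nothing at all and sees only the present queue lengths.

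The difficulty appears already in the X model, which has two queues and two servers, each able to serve both queues. Let both arrival rates be $0.3$. Suppose that each server works at rate $3/8$ on one queue and at rate $1/8$ on the other, and that the two servers are fast on different queues. The correct matching of servers to queues stabilizes the system. The opposite matching does not, and neither does an even split. Exchanging the servers reverses the correct matching, and a pair of queue lengths seems to say nothing about which case we are in.

Pedarsani, Walrand and Zhong \cite{PWZ} studied robust scheduling in flexible fork-join networks, where each job is a directed acyclic graph (DAG) of tasks. Their policy updates an allocation vector by stochastic gradient projection, and their Theorems 1 and 2 show that the vector converges and the network is rate stable. They assume that the service rates have the form $\mu_{kj}=\mu_k\alpha_j$, that the speeds $\alpha_j$ and a lower bound on the loads are known, and that servers can pool their effort on one task. They ask whether factorization and pooling can be dispensed with. They also observe that the extension of their policy to general rates fails in the example above, and conjecture that every myopic robust policy fails for the X model.

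We remove these hypotheses, remove the memory, and replace rate stability by a bound of optimal order. Let $|Q^n|$ be the total queue length at time $n$, and let $\eps\ge0$ be the slack of the arrival rates. Our results are the following.
\begin{itemize}
\item[(i)] There is a map from queue lengths to server assignments, depending only on the DAGs and on which servers can perform which tasks, under which
\[
\EE|Q^n|\le C\bigl(1+|Q^0|+\min\{\sqrt n,\,1/\eps\}\bigr)\qquad\text{for all }n.
\]
This holds for arbitrary service rates, with or without pooling, on the whole closed capacity region. The constant does not depend on $\eps$ or $n$.
\item[(ii)] Every policy has $\EE|Q^n|\ge c\min\{\sqrt n,1/\eps\}$ for $n\ge1$.
\end{itemize}
In particular, the conjecture is false.

The idea is to let the position of the queue-length vector record which assignment is being tried. We label thin regions of the state space by the finitely many forests of the task--server graph. A growing backlog has to pass through regions with every label. A forest that can carry the load stops the growth and sends the state down a narrow channel to a smaller scale, while the other forests let it pass. The pattern repeats geometrically, so that each region has width proportional to the backlog. This is what gives the order $1/\eps$, with no logarithmic loss.

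The constants are very large, and the policy is not meant for implementation. The result determines the order of performance that is attainable without rates and without memory.

\subsection{Related Works}

With known service rates, MaxWeight and the generalized $c\mu$ rule are the standard throughput-optimal policies \cite{TE,MS}. Throughput-optimal scheduling of DAGs with synchronization is studied in \cite{PWZ14}, and over wireless computing networks in \cite{Li}.

With unknown rates, the closest quantitative results come from learning policies. Yang, Srikant and Ying \cite{YSY} bound the long-run average queue length of a parallel server system by $O(1/\eps)$. Freund, Lykouris and Weng \cite{FLW} bound the time-averaged queue length over every horizon by $O(1/\eps)$ up to logarithmic factors, also in networks with unknown routing. Both policies store estimates and sample counts. Our policy stores nothing, handles precedence constraints, and has a bound without logarithms at each individual time. Their bounds depend far better than ours on the size of the network, and they cover model features that we do not.

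Among myopic robust policies, Longest-Queue-First (LQF) is throughput optimal in parallel server systems whose activity graph is a tree \cite{BT}. For the X model, Unlu and Zhong \cite{UZ} report that essentially every policy given by an increasing switching curve is unstable for some stabilizable parameters. Our policy lies outside that class.

Several ingredients are borrowed. The coordinates $Z_k$ below are the path sums used in \cite{PWZ}. Forests of activities and their workloads are classical; see \cite{HL}. Lemma \ref{lem:drift} combines the stability mechanism of LQF on trees \cite{BT} with the MaxWeight drift argument \cite{TE} and an exponential Lyapunov function in the manner of \cite{Hajek}. Trying controllers in turn until one works is an old idea in adaptive control \cite{Mart}, where the controller has an internal state. The contribution here is an arrangement that conducts this search in the queue lengths themselves, at only a constant-factor cost.

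\subsection{Paper Organization}

Section \ref{sec:DAG} describes the network, defines the policy and states the two theorems. Section \ref{sec:conc} lists what remains open. The proofs are in the appendix.

\section{Scheduling DAGs with Flexible Servers}\label{sec:DAG}

\subsection{System Model}

We use the model of \cite{PWZ}. There are $M$ job classes. A job of class $m$ has one task for each node of a DAG $\mathcal G_m$. The nodes of all these graphs, called \emph{task types}, are numbered $1,\dots,K$. Type $k$ belongs to class $m(k)$ and has the set of parents $\mathcal P_k$. An unfinished task is \emph{ready} when its parents in the same job are finished. We take $K\ge2$, since with one type there is nothing to decide.

There are $J$ servers, and type $k$ can be served by those in a nonempty set $\mathcal S_k$. A pair $(k,j)$ with $j\in\mathcal S_k$ is an \emph{activity}. Its rate $\mu_{kj}>0$ is arbitrary, subject to the normalization $\sum_{j\in\mathcal S_k}\mu_{kj}<1$.

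Time is slotted. In each slot, every server is assigned to one of its activities or idles, and a class-$m$ job arrives with probability $\lambda_m\in(0,1)$. We allow either of two service mechanisms.
\begin{itemize}
\item \emph{Cooperative servers.} The oldest ready task of type $k$ finishes with probability $\sum_j\mu_{kj}$, summed over the servers assigned to $k$.
\item \emph{Non-cooperative servers.} The servers assigned to $k$ take distinct ready tasks, chosen in any way, and server $j$ finishes its task with probability $\mu_{kj}$. A server left without a task idles.
\end{itemize}
All arrival and service trials are independent. Parallel server systems and multiclass networks with fixed routes are special cases.

The graphs $\mathcal G_m$ and the sets $\mathcal S_k$ form the \emph{structure} of the network. Let $\delta$ be the smallest of the numbers $\lambda_m$, $1-\lambda_m$ and $\mu_{kj}$. Throughout, $c$ and $C$ are positive constants that depend only on the structure and on $\delta$, and may change from line to line. The policy does not use $\delta$.

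\subsection{Queueing Network Model}

Let $Z_k^n$ be the number of unfinished tasks of type $k$ at time $n$, ready or not. The virtual queues of \cite{PWZ} are $Q_{(0,k)}=Z_k$ for a root $k$, and $Q_{(k',k)}=Z_k-Z_{k'}$ for an edge $(k',k)$. Conversely, $Z_k$ is the sum of the queue lengths along a path from a root to $k$. Thus $Q$ and $Z$ determine each other. We write $|Q|$ for the sum of all queue lengths.

If $I_m^n$ indicates a class-$m$ arrival and $d_k^n$ counts completions, then
\[
Z_k^{n+1}=Z_k^n+I^n_{m(k)}-d_k^n,\qquad 0\le d_k^n\le J .
\]
Whatever the order in which tasks have been processed, the number of ready tasks of type $k$ is at least
\begin{equation}\label{eq:ready}
Z_k-\sum_{k'\in\mathcal P_k}Z_{k'}.
\end{equation}
We say that a type is \emph{served} in a slot if some server is assigned to it. Our policy serves a type only when \eqref{eq:ready} is at least $J$. Under either mechanism $Z$ is then a Markov chain, and the conditional mean of $d_k^n$ is the sum of the rates assigned to $k$.

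\subsection{The Static Planning Problem}

Put $\nu_k=\lambda_{m(k)}$. For a set $F$ of activities, define its \emph{slack}
\[
\eps_F=\max_p\ \min_k\Bigl(\sum_j\mu_{kj}p_{kj}-\nu_k\Bigr)\in[-1,1],
\]
where $p\ge0$ is supported on $F$ and $\sum_kp_{kj}\le1$ for each $j$. Let $\eps$ be the slack of the set of all activities. The capacity region $\Lambda$ of \cite{PWZ} is given by $\eps\ge0$. On $\Lambda$, the optimal load $\rho^*$ of the static planning problem satisfies $\delta(1-\rho^*)\le\eps\le(1-\rho^*)/\rho^*$, as one sees by rescaling $p$.

We call $F$ a \emph{forest} if it contains no cycle of the bipartite graph of types and servers. The following facts are standard, and are proved in Appendix \ref{app:prop} for completeness.

\begin{prop}\label{prop:lp}
\begin{itemize}
\item[(a)] For every $F$ there is a probability vector $\xi$ such that, in any slot that uses only activities of $F$, the increment of $\sum_k\xi_kZ_k$ has conditional mean at least $-\eps_F$ and conditional variance at least $\delta^2/M$.
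\item[(b)] Some forest $F^*$ has $\eps_{F^*}=\eps$.
\item[(c)] For every forest $F$ there are $u_k\in[\delta^K,\delta^{-K}]$ and $y_j\ge0$ with $u_k\mu_{kj}=y_j$ for all $(k,j)\in F$.
\end{itemize}
\end{prop}

\subsection{Scheduling Policy Robust to All Rates}\label{sec:policy}

The policy is assembled from one local rule. Given a forest $F$, a vector $V\in\mathbb R^K$ and a set $\mathcal E$ of eligible types, the rule $\LQF(F,V,\mathcal E)$ assigns server $j$ to a type with the largest $V_k$ among those $k\in\mathcal E$ with $(k,j)\in F$. Ties go to the lowest index, and the server idles if there is no such type. We write $\Vmax=\max_kV_k$ and $\Vmin=\min_kV_k$.

\medskip\noindent\textbf{Coordinates and scales.}
Define weights along the DAGs by $w_k=1+4\sum_{k'\in\mathcal P_k}w_{k'}$, and put
\[
W_k=Z_k/w_k,\qquad H=\max_kW_k,\qquad U=2H-\min_kW_k .
\]
We identify a state with the point $W$, and measure distances in the maximum norm. Note that $H\le U\le2H$ and $c|Q|\le U\le C|Q|$.

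List the forests as $F_1,\dots,F_N$, and set
\[
D=100N,\qquad \eta=\frac1{1000ND},\qquad \theta=\frac{\eta}{10^4K},\qquad
r_i=\frac{100J}{\theta}(1+\eta)^i\quad(i\ge0).
\]

\noindent\textbf{Chutes.}
For every \emph{level} $l\ge2$ and every $q\in\{1,\dots,N\}$ there is one \emph{chute}. Its forest is $F=F_q$, and its \emph{top} and \emph{bottom} are the radii
\[
a=r_{(2Nl+q)D},\qquad b=r_{(2N(l-1)+1-q)D}.
\]
Its \emph{side} is the type $s=1$ if $l$ is odd, and $s=2$ if $l$ is even. Its two length scales are $g=\eta a$ and $\kappa=\theta a$. All tops and bottoms are distinct. The intervals $[b,a]$ of one level are nested, and those of different levels with the same side are disjoint.

The \emph{axis} of the chute is the segment
\[
W_k=h\ \ (k\ne s),\qquad W_s=2h-a,\qquad b\le h\le a .
\]
On the axis $U=a$. The \emph{sleeve} is the set of points within distance $g/10$ of the axis. The chute has its own coordinates
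\[
V_k=W_k-a\ \ (k\ne s),\qquad V_s=(W_s-a)/2,\qquad G=2\max_{k\ne s}V_k-V_s ,
\]
so that on the axis all the $V_k$, and also $G$, equal $h-a$. The chute is the union of the following three sets.
\begin{itemize}
\item[1.] The \emph{tube} is given by $\Vmax-\Vmin\le5\kappa$, $\Vmax<\kappa$ and $G\ge b-a+10\kappa$. There the policy uses $\LQF(F,V,\{k:V_k>\Vmax-\kappa\})$.
\item[2.] The \emph{top wall}, of radius $a$, is given by $0<\Vmax<\kappa$, with the tube and the sleeves of all other chutes removed. There the policy uses $\LQF(F,V,\{k:W_k>a\})$.
\item[3.] The \emph{bottom wall}, of radius $b$, is given by $b<H<b+20\kappa$ and $\min_kW_k<b-\kappa$, with the tube and the sleeves of all other chutes removed. There the policy uses $\LQF(F,W,\{k:W_k>b\})$.
\end{itemize}

\noindent\textbf{Plain walls.}
Every radius $r=r_i$ that is neither a top nor a bottom carries a \emph{plain wall}. Its forest is $F_q$ with $q\equiv i\pmod N$, and its scale is $\kappa=\theta r$.
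\begin{itemize}
\item[4.] The plain wall is given by $r<H<r+20\kappa$ and $\min_kW_k<r-\kappa$, with all sleeves removed. There the policy uses $\LQF(F_q,W,\{k:W_k>r\})$.
\item[5.] In every state not covered by 1--4, all servers idle.
\end{itemize}
Lemma \ref{lem:geo} checks that these sets are disjoint and that enough tasks are always ready. The policy depends only on the structure.

To see how it works, suppose that a wall's forest can carry the load. A plain or bottom wall then holds the largest coordinates in place while the others catch up, and releases the state near the diagonal. A top wall does the same, but passes the state into its tube. In the tube all coordinates decrease together. At the lower end, type $s$ is left unserved, which moves the state sideways, away from the tube and back to the diagonal. It arrives below all the tops of the preceding level. The sides alternate so that this last move crosses no other chute. A forest that cannot carry the load is unable to descend its tube, and the state moves on to the next candidate.

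Our main results are as follows, with $1/0=\infty$.

\begin{thm}\label{thm:main}
Let the service rates be arbitrary, let the servers be cooperative or non-cooperative, and let $\lambda\in\Lambda$. Under the policy above, from every initial state:
\begin{itemize}
\item[(a)] $\EE|Q^n|\le C\bigl(1+|Q^0|+\min\{\sqrt n,1/\eps\}\bigr)$ for all $n\ge0$.
\item[(b)] $\limsup_n|Q^n|/\sqrt{n\log\log n}\le C$ almost surely. In particular, the network is rate stable.
\item[(c)] If $\eps>0$, then $\PP(|Q^n|>x)\le Ce^{-c\eps x}$ for all $n$ and all $x\ge C|Q^0|$. The chain almost surely enters a closed positive recurrent class, and every stationary distribution satisfies this tail bound for all $x\ge0$.
\end{itemize}
\end{thm}

The proof, in Appendix \ref{app:main}, has two main steps. First, $U$ is very unlikely to pass the top of a chute with forest $F^*$. The chance of doing so in $T$ slots at scale $R$ is at most $C(1+\eps^2T)e^{-c\eps R}$. Second, once $R\ge C/\eps$, the state drops by a level within $CR^2$ slots with probability bounded below. The second step must rule out traps, in which the regions of different forests push the state back and forth. The idle gaps between the regions serve this purpose.

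\begin{thm}\label{thm:lower}
Let $\lambda\in\Lambda$. Under any nonanticipating policy, which may use the rates and the entire history, $\EE|Q^n|\ge c\min\{\sqrt n,1/\eps\}$ for all $n\ge1$.
\end{thm}

Theorem \ref{thm:lower} follows from the usual workload argument, given in Appendix \ref{app:lower}. Together, the theorems show that from an empty start our policy is within a constant factor of the best policy for each given time $n$ and each given set of rates.

\begin{remark}
In the X model $W=Z=Q$. The walls are then thin L-shaped bands, and the tubes are strips of slope $2$ or $1/2$ that hang from the diagonal on alternate sides. Theorem \ref{thm:main} says that this single map from $\mathbb Z_+^2$ to assignments is throughput optimal for all service rates, contrary to the conjecture in \cite{PWZ}.
\end{remark}

\section{Conclusion and Future Work}\label{sec:conc}

In flexible fork-join networks, knowledge of the rates, memory and cooperation among servers are together worth at most a constant factor in expected queue length. We leave three questions open.
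\begin{itemize}
\item We have not treated the second model of \cite{PWZ}, with probabilistic routing. Our proof uses the fact that serving one type leaves the other coordinates $Z_k$ unchanged.
\item Our constants grow with the number of forests and with $1/\delta$. We do not know whether a myopic robust policy can have constants polynomial in the size of the network.
\item We do not know whether such a policy can attain the optimal constant in heavy traffic.
\end{itemize}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:lp}}\label{app:prop}

(a) By the minimax theorem there is a probability vector $\xi$ with
$\sum_k\xi_k(\sum_j\mu_{kj}p_{kj}-\nu_k)\le\eps_F$ for all feasible $p$ supported on $F$. This bounds the mean. Arrivals are independent of completions, so the variance is at least
\[
\sum_m\lambda_m(1-\lambda_m)\Bigl(\sum_{k:\,m(k)=m}\xi_k\Bigr)^2\ge\delta^2/M .
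\]

(b) Take an optimal $p$ of minimal support. Suppose that the support contains a cycle $k_1,j_1,\dots,k_L,j_L,k_{L+1}=k_1$. Move an amount $t\,t_i$ of the effort of server $j_i$ from $k_i$ to $k_{i+1}$, with $t_i>0$ chosen so that the service rates of $k_2,\dots,k_L$ do not change. The rate of $k_1$ is affine in $t$, so it does not decrease for one of the two signs of $t$. Moving in that direction until an entry of $p$ vanishes contradicts minimality.

(c) In each tree, set $u_k=1$ for one type and solve the equations along the edges. Each step from one type to the next multiplies $u$ by a ratio of two rates, which lies in $[\delta,1/\delta]$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Put $v=2\max_kw_k$. In one slot, each $W_k$ and each $V_k$ rises by at most $1$ and falls by at most $J$, and it can fall only if type $k$ is served. Every scale $\kappa$ is at least $100J$, and for a chute $\kappa=g/(10^4K)$. Two distinct tops or bottoms differ by a factor of at least $1+D\eta$. We use these facts without further comment.

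\begin{lem}\label{lem:geo}
The construction has the following properties.
\begin{itemize}
\item[(a)] For each chute, $b\ge0.99a$ and the tube lies within distance $12\kappa$ of the axis. In the sleeve, $|U-a|\le0.3g$ and $b-g/10\le H\le a+g/10$.
\item[(b)] In any wall, of radius $r$ and scale $\kappa$, we have $r<H<r+20\kappa$ and $\min_kW_k<r-\kappa$, and only types with $W_k>r$ are served. Hence $\min_kW_k$ cannot decrease in a slot that starts outside all tubes.
\item[(c)] The tubes and walls are pairwise disjoint. A point of a chute with scale $g$ is at distance at least $g/12$ from all other chutes and all plain walls.
\item[(d)] Whenever a type is served, the quantity \eqref{eq:ready} is at least $J$.
\item[(e)] The \emph{landing zone} of a chute, defined by
\[
W_k\ge b-\kappa\ \ (k\ne s),\qquad W_s\ge2b-a-2\kappa,\qquad H<b+20\kappa,
\]
meets no sleeve of another chute, and no wall except the chute's own bottom wall.
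\end{itemize}
\end{lem}

\begin{proof}
(a) We have $a/b\le(1+\eta)^{4ND}\le e^{0.004}$. In the tube, $V_*=\max_{k\ne s}V_k$ satisfies $V_*=G-(V_*-V_s)\ge b-a+5\kappa$ and $V_*<\kappa$. So the axis point with $h=a+\min(V_*,0)$ is within distance $12\kappa$. The claims about the sleeve hold because $H$ is $1$-Lipschitz and $U$ is $3$-Lipschitz.

(b) Only the top wall needs an argument. There $a<H<a+2\kappa$. If $\Vmax-\Vmin\le5\kappa$ held, then $G\ge-11\kappa$ and the point would be in the tube. Hence $\Vmin<-4\kappa$, and so $\min_kW_k<a-4\kappa$.

(c) By (b), distinct walls occupy disjoint ranges of $H$, and the range of a chute's wall is at distance at least $g/2$ from the others. By (a), the values of $U$ on a chute's tube differ by more than $g$ from those on any other tube. A wall that does not belong to the chute avoids its sleeve, so it is at distance at least $g/10-12\kappa\ge g/11$ from its tube.

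It remains to compare a wall of the chute with the tube of another chute, with top $a'$ and scale $g'$. We have just seen that their distance is at least $g'/11$, which suffices if $a'\ge0.92a$. Otherwise their values of $H$ differ by more than $0.05a$.

(d) By (a) and (b), a served type has $W_k\ge H/2$, and $H\ge2J$. So \eqref{eq:ready} is at least $w_kH/2-(w_k-1)H/4\ge H/2\ge J$.

(e) In the landing zone $b-\kappa\le H<b+20\kappa$, which excludes the other walls. Suppose that a point of the zone lies in the sleeve of another chute, with parameters $a',b',s',g'$. By (a), $a'$ is within $2\%$ of $a$, and $b'\le b+g/5$ and $a'\ge b-g/5$. Any two of $a,b,a',b'$ differ by at least $0.9Dg$, so $b'<b<a'$. The nearby axis point has $h\le b+g/5$, and therefore
\[
W_{s'}\le2b-a'+g .
\]
If $s'\ne s$, this contradicts $W_{s'}\ge b-\kappa$. If $s'=s$, the intervals $[b,a]$ and $[b',a']$ are nested, so $a'\ge a+0.9Dg$. This contradicts $W_s\ge2b-a-2\kappa$.
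\end{proof}

In the next two lemmas, $F$ is a forest and $V$ is any system of coordinates $V_k=(Z_k-z_k)/v_k$ with constants $z_k$ and $1\le v_k\le v$. This includes $W$ and the coordinates of every chute. Given a line $\ell(t)=h+\sigma t$, we call slot $t$ \emph{governed} if its assignment is $\LQF(F,V,\mathcal E)$ for some $\mathcal E\supseteq\{k:V_k^t>\ell(t)\}$.

\begin{lem}\label{lem:drift}
Let $|\sigma|\le1$ and $0<\beta\le1$, and suppose that $\beta\le\eps_F+\sigma v_k$ for all $k$. Let $T\ge1$ and $x>0$. The probability that there are times $t_0<t_1\le T$ with
\[
\Vmax^{t_0}\le\ell(t_0),\qquad \Vmax^{t_1}\ge\ell(t_1)+x,\qquad\text{all slots }t_0\le t<t_1\text{ governed},
\]
is at most $C(1+\beta^2T)e^{-c\beta x}$.
\end{lem}

\begin{proof}
Take $u_k$ and $y_j$ from Proposition \ref{prop:lp}(c). For $0<\gamma\le1$ put
\[
f(z)=e^{\gamma z^+}-1-\gamma z^+,\qquad \Phi^t=\sum_ku_kv_kf\bigl(V_k^t-\ell(t)\bigr),\qquad \phi_k=f'\bigl(V_k^t-\ell(t)\bigr).
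\]
The number $\phi_k$ is a nondecreasing function of $V_k^t$, and is zero unless $V^t_k>\ell(t)$. In a governed slot, each server therefore maximizes $\phi_k$ over its neighbors in $F$. Let $\bar d_k$ be the conditional mean of $d_k^t$, and let $p$ attain $\eps_F$. Then
\[
\sum_ku_k\phi_k\bar d_k=\sum_jy_j\max_{k:(k,j)\in F}\phi_k
\ge\sum_{(k,j)\in F}u_k\mu_{kj}p_{kj}\phi_k\ge\sum_ku_k\phi_k(\nu_k+\eps_F),
\]
where an empty maximum is zero. The increments are bounded and $f''\le\gamma f'+\gamma^2$. So Taylor's formula gives, in a governed slot,
\[
\EE[\Phi^{t+1}-\Phi^t\mid\mathcal F^t]\le(-\beta+C\gamma)\sum_ku_k\phi_k+C\gamma^2 ,
\]
where $\mathcal F^t$ is the history at time $t$. Take $\gamma=c\beta$ with $c$ so small that the right side is at most $C\gamma^2$.

Call slot $t$ \emph{tagged} if, for some $t_0\le t$, we have $\Phi^{t_0}=0$ and the slots $t_0,\dots,t$ are all governed. Put $Y^0=0$. Put $Y^{t+1}=\Phi^{t+1}$ if $t$ is tagged, and $Y^{t+1}=0$ otherwise. If $t$ is tagged, then either $\Phi^t=0$ or $t-1$ is tagged, and in both cases $\Phi^t\le Y^t$. Hence $Y^t+C\gamma^2(T-t)$, $t\le T$, is a nonnegative supermartingale.

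On the event in the lemma, $Y^{t_1}\ge\delta^Kf(x)$. By the maximal inequality its probability is at most $C\gamma^2T/f(x)$. If $\gamma x\ge1$, then $f(x)\ge e^{\gamma x}/4$ and the claim follows. If $\gamma x<1$, the claim is trivial.
\end{proof}

The next lemma lets the state move away from a boundary at which it starts. Let $A^t=\min_m\sum_{n<t}I_m^n$ be the smallest number of arrivals of any class before time $t$.

\begin{lem}\label{lem:pull}
There are constants $c_0>0$ and $\kappa_0$ with the following property. Let $\eps_F\ge0$ and $\kappa\ge\kappa_0$, and let $\tau$ be a stopping time. Suppose that each slot $t<\tau$ uses $\LQF(F,V,\mathcal E)$ for some
$\mathcal E\supseteq\{k:V_k^t>\max(\Vmax^0,\Vmax^t)-\kappa\}$. Then, with probability at least $c_0$,
\[
\Vmax^t-\Vmax^0\le A^t/(4v)\qquad\text{for all }t\le\min(\tau,\kappa^3).
\]
\end{lem}

\begin{proof}
Put $\sigma=\delta/(16v)$. By Hoeffding's inequality there is a constant $x_1>0$ such that, with probability at least $3/4$, $A^t\ge\delta t/2-x_1$ for all $t$. Choose a constant $x_2>0$ so that the bounds of Lemma \ref{lem:drift} with $\beta=\sigma$, $T=t$ and $x=x_2+t^{1/4}$ sum over $t\ge1$ to at most $1/4$. Put $x_3=x_1+x_2+\sup_{t\ge0}(t^{1/4}-\sigma t)$. Take $\kappa_0$ so that $x_3+\kappa^{3/4}<\kappa$ for all $\kappa\ge\kappa_0$.

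Call a slot \emph{lucky} if nothing arrives and every served type has a completion. Each slot is lucky with conditional probability at least $\delta^{M+K}$. Suppose that the first $n_0=K\lceil vx_3\rceil$ slots are lucky. During them $\Vmax$ does not increase, so we are done if $\tau\le n_0$.

Suppose that $\tau>n_0$. Since $\eps_F\ge0$, every type has a neighbor in $F$. So while $\Vmax>\Vmax^0-x_3$, some maximal coordinate is served in each lucky slot and loses at least $1/v$. Hence $\Vmax^{n_0}\le\Vmax^0-x_3$.

Now count time $t$ from $n_0$, and use the line $\ell(t)=h+\sigma t$, where $h$ is the original value $\Vmax^0$ minus $x_3$. Until $\Vmax$ first reaches $\ell(t)+x_2+t^{1/4}$, and before the original time $\min(\tau,\kappa^3)$, every type above the line is eligible. These slots are thus governed. By Lemma \ref{lem:drift} and the choice of $x_1$ and $x_2$, with conditional probability at least $1/2$ the total increase of $\Vmax$ is, throughout this period, at most
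\[
-x_3+\sigma t+x_2+t^{1/4}\le2\sigma t-x_1\le\frac{\delta t/2-x_1}{4v}\le\frac{A^t}{4v}.
\]
So we may take $c_0=\delta^{(M+K)n_0}/2$.
\end{proof}

For each level, define
\[
R_l=r_{(2Nl+1)D},\qquad R_l^+=r_{(2Nl+N+1)D}.
\]
The tops of level $l$ lie in $[R_l,R_l^+)$, and $R_l^+<R_{l+1}$. The ratio $R_{l+1}/R_l$ is a constant in $(1,1.003)$. From here on, ``large $l$'' means that $R_l$ exceeds a suitable constant $C$.

\begin{lem}\label{lem:barrier}
Let $\eps\ge0$, let $l$ be large, and put $R=R_l$. If $U^0\le R$, then for every $T\ge1$,
\[
\PP\Bigl(\max_{t\le T}U^t\ge R_l^+\Bigr)\le C(1+\eps^2T)\exp\Bigl\{-c\eps R-\frac{cR^2}{T+R}\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $a,g,\kappa,V$ belong to the chute of level $l$ with forest $F^*$. A \emph{breach} is a pair of times $t_0<t_1\le T$ of one of the following two kinds.
\begin{itemize}
\item $\Vmax^{t_0}\le1$ and $\Vmax^{t_1}\ge\kappa$, and the state is in this chute's top wall or tube for $t_0\le t<t_1$.
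\item For some plain wall with forest $F^*$, radius $r\in[a/2,a]$ and scale $\kappa_r$, we have $H^{t_0}\le r+1$ and $H^{t_1}\ge r+20\kappa_r$, and the state is in that wall for $t_0\le t<t_1$.
\end{itemize}
For the first kind, all types with $V_k>0$ are eligible in the slots concerned. Apply Lemma \ref{lem:drift} with
\[
\sigma=\frac{\kappa}{2(T+R)},\qquad \ell(t)=1+\sigma t,\qquad x=\kappa/4,\qquad \beta=(\eps+\sigma)/2 .
\]
For the second kind, do the same with $W$, $\kappa_r$ and the line $r+1+\sigma t$. There are at most $C$ such walls. We have $1+\beta^2T\le C(1+\eps^2T)(1+R^2/(T+R))$, and the last factor is absorbed by the exponential. So the probability of a breach obeys the stated bound.

Assume that there is no breach. Since $a+Dg/2\le R_l^+$, it suffices to show that $U<a+Dg/2$ up to time $T$. Suppose instead that $t_2\le T$ is the first time at which $U\ge a+Dg/2$.

We first claim that $\Vmax<\kappa$ up to and including time $t_2$. Consider a time before $t_2$ at which $0<\Vmax<\kappa$. By Lemma \ref{lem:geo}(a), the state is in no sleeve with a lower top, because $H>a$. It is in no sleeve with a higher top, because $U<a+Dg/2$. So it is in this chute's top wall or tube. As $\Vmax^0\le0$, reaching $\Vmax\ge\kappa$ would require a breach. This proves the claim, and so $H^{t_2}<a+2\kappa$.

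Let $t_3-1$ be the last time before $t_2$ at which $U\le a+g$. Then $U^{t_3}\le a+2g$. For $t_3\le t<t_2$ we have $a+g<U^t<a+Dg/2$, so the state is in no sleeve. By Lemma \ref{lem:geo}(b), $\min_kW_k$ does not decrease from $t_3$ to $t_2$. Hence
\[
H^{t_2}-H^{t_3}\ge(U^{t_2}-U^{t_3})/2\ge Dg/5=20Ng,\qquad H^{t_3}\ge U^{t_3}/2>a/2 .
\]
Consecutive radii in this range differ by at most $g$. So $H$ crosses the full ranges of at least $2N$ consecutive walls. Two of their indices have the residue of $F^*$ modulo $N$, and at most one of these is a multiple of $D$. Thus $H$ crosses the range $(r,r+20\kappa_r)$ of a plain wall with forest $F^*$, where $r\ge a/2$ and $r+20\kappa_r<a+2\kappa$. While $H$ is in that range,
\[
\min_kW_k=2H-U<2(r+20\kappa_r)-a-g<r+20\kappa_r+2\kappa-g<r-\kappa_r .
\]
So the state is in the wall during the crossing. This is a breach, a contradiction.
\end{proof}

We turn to the descent. Fix a large $l$, put $R=R_l$, and let
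\[
\zeta=\min\{t:U^t\le R_{l-1}\text{ or }U^t\ge R_l^+\}.
\]
By Lemma \ref{lem:geo}, every tube visited before $\zeta$ has level $l-1$ or $l$, and so has $a\in[0.99R,1.01R]$. Every wall visited before $\zeta$ has scale $\kappa\in[0.45\theta R,1.03\theta R]$.

\begin{lem}\label{lem:free}
From any state, let $\tau$ be the minimum of $\zeta$ and the first time at which the state is in a tube. Then $\EE\tau\le CR$, and $W_k^t\ge W_k^0-22\theta R$ for all $k$ and all $t\le\tau$.
\end{lem}

\begin{proof}
Before $\tau$, service takes place only in walls. Suppose that type $k$ is served in a wall of radius $r$ and scale $\kappa$. Then $H^0<r+20\kappa$, since service in higher walls cannot bring $H$ below $r+20\kappa$. After the service, $W_k\ge r-J\ge W_k^0-20\kappa-J$. This gives the second claim.

Cut time into blocks, each of which ends as soon as every class has had at least $v\theta R/5$ arrivals in it. The mean length of a block is at most $CR$. Consider a block that ends by time $\tau$. A type that is not served in it gains at least $\theta R/5$. By Lemma \ref{lem:geo}(b), a type that is served ends at least $\kappa-J\ge\theta R/5$ above the value of $\min_kW_k$ at the start of the block. So $\min_kW_k$ gains at least $\theta R/5$ per block. It lies in $[0,2R)$ before $\zeta$, so $\tau$ occurs within $10/\theta+2$ blocks.
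\end{proof}

\begin{lem}\label{lem:round}
Start in a tube, with $R_{l-1}<U^0<R_l^+$. With probability at least $c$, there is a time $t\le CR^2$ at which either $t=\zeta$, or $t<\zeta$, the state is in a tube and
$\sum_kW_k^t\ge\sum_kW_k^0+\eta R/20$.
\end{lem}

\begin{proof}
Let $F,a,b,s,g,\kappa,V,G$ belong to the starting chute. Let $\tau_1$ be the minimum of $\zeta$ and the first time at which the state is in another chute or in a plain wall. We show that, with probability at least $c$,
\begin{equation}\label{eq:claim}
\tau_1\le CR^2,\quad\text{and either }\tau_1=\zeta\text{ or }W_k^t\ge W_k^0-36\kappa\text{ for all }k\text{ and all }t\le\tau_1 .
\end{equation}

This suffices. Suppose that \eqref{eq:claim} holds with $\tau_1<\zeta$. Between the last time in the starting chute and $\tau_1$, no coordinate falls by more than $J$. By Lemma \ref{lem:geo}(c), some coordinate therefore rises by at least $g/12$. So $\sum_kW_k$ has gained at least $g/12-36K\kappa$ at time $\tau_1$. By Lemma \ref{lem:free} and Markov's inequality, with probability at least $1/2$ the state then reaches a tube, or $\zeta$ occurs, within $CR$ further slots. In the first case the total gain is at least $g/12-36K\kappa-22K\theta R\ge\eta R/20$.

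To prove \eqref{eq:claim} we compare $\eps_F$ with $B/R$, where the constant $B\ge1$ is chosen in Case 1.

\medskip\noindent\textbf{Case 1: $\eps_F\ge B/R$.}
Write $\pi=C(1+\eps_F\kappa)e^{-c\eps_F\kappa}$ for the error probabilities below. Since $\eps_F\kappa\ge0.99\theta B$, we can fix $B$ so that they are at most $c_0/4$, with $c_0$ from Lemma \ref{lem:pull}.

\smallskip\emph{Motion in the tube.}
Let $\tau$ be the first exit time from the tube. Divide the time up to $\tau$ into stages. A stage ends, and the next begins, when $\Vmax$ is at least $\kappa$ below its value $h$ at the start of the stage. At most $1/\theta+2$ stages begin before $\tau$.

In a given stage, use the line that starts at $h$ and has slope $-\eps_F/(2v)$. As long as $\Vmax$ is less than $\kappa$ above this line, every type above the line is eligible, so the slot is governed. Apply Lemma \ref{lem:drift} with $\beta=\eps_F/2$, $x=\kappa$ and $T=\lceil4v\kappa/\eps_F\rceil$. Except with probability $\pi$, in every stage $\Vmax$ stays less than $\kappa$ above the line. This forces every stage to end within $T$ slots. In that event
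\begin{equation}\label{eq:stage}
\tau\le CR^2\le\kappa^3,\qquad \Vmax^\tau\le\Vmax^t+2\kappa\quad\text{for all }t<\tau .
\end{equation}
With probability at least $c_0/2$, the conclusion of Lemma \ref{lem:pull} holds as well. Assume that it does.

If type $k$ is not served before $\tau$, then $V_k$ gains at least $A^\tau/v$ while $\Vmax$ gains at most $A^\tau/(4v)$. So $\Vmax^\tau-V_k^\tau\le5\kappa$. If $k$ is last served in slot $t<\tau$, then $V_k^\tau\ge\Vmax^t-\kappa-J\ge\Vmax^\tau-4\kappa$ by \eqref{eq:stage}. Thus $\Vmax^\tau-\Vmin^\tau\le5\kappa$, and the exit is through one of the two ends of the tube.

\smallskip\emph{Exit at the upper end.}
Suppose that $\Vmax^\tau\ge\kappa$. This can happen only in the first stage, since later stages start with $h<0$. So every type served before $\tau$ had $V_k>\Vmax^0-2\kappa$, and no $W_k$ has fallen more than $5\kappa$ below its initial value. Idling preserves $\Vmax\ge\kappa$, so the state does not return to the chute and the servers idle until $\tau_1$. Lemma \ref{lem:free} bounds the remaining time, and \eqref{eq:claim} holds with conditional probability at least $1/2$.

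\smallskip\emph{Exit at the lower end.}
Otherwise $b-a+10\kappa-3J\le G^\tau<b-a+10\kappa$. From $\max_{k\ne s}V_k=G-(\max_{k\ne s}V_k-V_s)$ and $\Vmax-\Vmin\le5\kappa$ we get, at time $\tau$,
\[
H=a+\max_{k\ne s}V_k\in[b+4\kappa,\,b+15\kappa],\qquad W_k\ge H-5\kappa\ \ (k\ne s),\qquad W_s\ge2H-a-10\kappa .
\]
So the state is in the landing zone. Restart the clock. Let $\tau'$ be the first time at which $W_s\ge b-\kappa$, or $H\ge b+20\kappa$, or the state is back in the tube.

Before $\tau'$, Lemma \ref{lem:geo}(e) and induction on time show that the state stays in the landing zone. Indeed, it is either in the bottom wall, or has $H\le b$ and all servers idle. In both cases the assignment is $\LQF(F,W,\{k:W_k>b\})$, which preserves the lower bounds that define the zone. Type $s$ is not served. We now use three estimates.
\begin{itemize}
\item Except with probability $e^{-cR}$, the class of $s$ has $vR$ arrivals within $CR$ slots. This forces $\tau'\le CR\le\kappa^3$.
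\item Apply Lemma \ref{lem:drift} with the horizontal line at $H^0$, $\beta=\eps_F$, $x=\kappa$ and $T=CR$. Except with probability $\pi$, $H<b+16\kappa$ up to time $\min(\tau',CR)$.
\item Lemma \ref{lem:pull} applies to $W$, because $H^0-\kappa>b$. With probability at least $c_0$, for all $t\le\min(\tau',\kappa^3)$,
\[
G^t\le G^0+2\cdot\frac{A^t}{4v}-\frac{A^t}{v}\le G^0<b-a+10\kappa ,
\]
so that the state does not return to the tube.
\end{itemize}
For large $l$, all three hold with probability at least $c_0/2$. Then at time $\tau'$ we have $\min_kW_k\ge b-\kappa$ and $H<b+16\kappa$, so $U\le b+33\kappa$. The chute has level at most $l$, so $b\le r_{2N(l-1)D}$ and $U\le R_{l-1}$. No other chute or plain wall has been entered before then. Hence \eqref{eq:claim} holds with $\tau_1=\zeta$.

\medskip\noindent\textbf{Case 2: $\eps_F<B/R$.}
Take $\xi$ from Proposition \ref{prop:lp}(a), and write the chute's coordinates as $V_k=(Z_k-z_k)/v_k$. Consider the weighted average
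\[
L=\frac{\sum_k\xi_kv_kV_k}{\sum_k\xi_kv_k}.
\]
Before $\tau_1$, only activities of $F$ are used. So the increments $\Delta L$ are bounded by $J$, have conditional mean at least $-B/R$, and have conditional variance at least $c$. For $\gamma=CB/R$ with a suitable $C$, and for large $l$, this gives
\[
\EE[e^{\gamma\Delta L}\mid\mathcal F^t]\ge1-\gamma B/R+c\gamma^2\ge1+c\gamma^2/2 .
\]
Let $\tau_2$ be the minimum of $\tau_1$ and the first time at which $L\le L^0-\kappa$. Up to $\tau_2$ we have $|L^t-L^0|\le CR$, so $e^{\gamma(L^t-L^0)}$ lies between two positive constants. Optional stopping gives $\EE\tau_2\le CR^2$ and
\[
1\le e^{-\gamma\kappa}+C\,\PP(L^{\tau_2}>L^0-\kappa).
\]
Since $\gamma\kappa\ge c$, Markov's inequality shows that with probability at least $c$ we have $\tau_1\le CR^2$ and $L^t>L^0-\kappa$ for all $t\le\tau_1$. Assume this.

If $k$ is served in the tube or the top wall in a slot $t<\tau_1$, then
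\[
V_k^t>\Vmax^t-\kappa\ge L^t-\kappa>L^0-2\kappa\ge V_k^0-7\kappa .
\]
After such a service, $W_k\ge W_k^0-15\kappa$. If the bottom wall is ever visited, then at the first visit no coordinate has fallen by more than $15\kappa$, and so $H^0<b+35\kappa$. Any service in the bottom wall therefore leaves $W_k\ge b-J\ge W_k^0-36\kappa$. This proves \eqref{eq:claim}.
\end{proof}

\begin{lem}\label{lem:descent}
If $\eps R_l\ge C$ and $U^0\le R_l$, then with probability at least $c$ we have $U^t\le R_{l-1}$ for some $t\le CR_l^2$.
\end{lem}

\begin{proof}
Since $\eps\le1$, the hypothesis makes $l$ large. Put $R=R_l$. Before $\zeta$ we have $0\le\sum_kW_k<2KR$. Apply Lemma \ref{lem:free} once, and then Lemma \ref{lem:round} at most $\lceil40K/\eta\rceil+1$ times, using the strong Markov property. This gives $\PP(\zeta\le C_1R^2)\ge c_1$, with constants $c_1,C_1$ that do not depend on $\eps$.

By Lemma \ref{lem:barrier}, the probability that $U$ reaches $R_l^+$ by time $C_1R^2$ is at most $C(1+\eps^2R^2)e^{-c\eps R}$. This is at most $c_1/2$ once $\eps R$ exceeds a constant.
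\end{proof}

We can now prove Theorem \ref{thm:main}. Since $U$ and $|Q|$ are comparable, it is enough to work with $U$.

\medskip\noindent\textbf{The bound of order $\sqrt n$.}
Let $x\ge C(1+U^0+\sqrt n)$, and apply Lemma \ref{lem:barrier} at the level with $R_{l+1}\le x<R_{l+2}$. Because $x\ge\sqrt n$, the factor $(1+\eps^2n)e^{-c\eps x}$ is bounded. Hence
\begin{equation}\label{eq:gauss}
\PP\Bigl(\max_{t\le n}U^t\ge x\Bigr)\le C\exp\Bigl\{-\frac{cx^2}{n+x}\Bigr\}.
\end{equation}
Integration gives $\EE U^n\le C(1+U^0+\sqrt n)$. Taking $n=2^i$ and $x=C\sqrt{n\log\log n}$ in \eqref{eq:gauss}, the Borel--Cantelli lemma gives part (b).

\medskip\noindent\textbf{The bound of order $1/\eps$.}
Let $\eps>0$. Fix $l$ with $\eps R_{l-1}\ge C$, so that Lemmas \ref{lem:barrier} and \ref{lem:descent} apply at all levels from $l-1$ upward. Let $i>l$. By three applications of Lemma \ref{lem:descent}, from $U\le R_{i+1}$ the chain reaches $U\le R_{i-2}$ within $C_2R_i^2$ slots with probability at least $c_2$. Put $\Delta_i=\lceil\eps R_i\rceil\lceil C_2R_i^2\rceil$. We claim that
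\begin{equation}\label{eq:window}
U^0\le R_i\quad\Longrightarrow\quad\PP(U^{\Delta_i}>R_{i-1})\le Ce^{-c\eps R_i}.
\end{equation}
Since $\eps^2\Delta_i\le C(\eps R_i)^3$, Lemma \ref{lem:barrier} shows that $U$ stays below $R_{i+1}$ up to time $\Delta_i$, except with probability $Ce^{-c\eps R_i}$. The probability that it stays below $R_{i+1}$ and never reaches $R_{i-2}$ is at most $(1-c_2)^{\eps R_i}$. After reaching $R_{i-2}$, it stays below $R_{i-1}$ for $\Delta_i$ slots, except with probability $Ce^{-c\eps R_i}$, again by Lemma \ref{lem:barrier}. This proves \eqref{eq:window}.

Given $n$, put $n_l=n$ and $n_i=n_{i-1}-\Delta_i$ for $i>l$. Let $i^*\ge l$ be the largest index with $n_{i^*}\ge0$, so that $n_{i^*}<\Delta_{i^*+1}$. Suppose that $U^0\le R_{i^*-1}$. If $U^n>R_l$, then either $U^{n_{i^*}}>R_{i^*}$, or there is an $i\in(l,i^*]$ with $U^{n_i}\le R_i$ and $U^{n_{i-1}}>R_{i-1}$. Lemma \ref{lem:barrier} bounds the probability of the first event, and \eqref{eq:window} bounds the others. Thus
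\begin{equation}\label{eq:tail}
\PP(U^n>R_l)\le C\sum_{i\ge l}e^{-c\eps R_i}\le Ce^{-c\eps R_l}.
\end{equation}

The condition $U^0\le R_{i^*-1}$ holds for every $n$ if $U^0\le R_{l-1}$. So \eqref{eq:tail} gives the tail bound in (c), which is trivial for $x\le C/\eps$. Integration gives $\EE U^n\le C(1+U^0+1/\eps)$, and this completes the proof of (a).

The same condition also holds, for any fixed initial state, once $n$ is large enough. Therefore $\limsup_n\PP(|Q^n|>x)\le Ce^{-c\eps x}$ for all $x\ge0$ and all initial states. A countable Markov chain whose laws are tight almost surely enters a closed positive recurrent class. Averaging over a stationary initial state and using Fatou's lemma gives the stationary tail bound. This completes the proof of (c). \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Take $\xi$ from Proposition \ref{prop:lp}(a) for the set of all activities, and let $1\le t\le n$. Since $Z\ge0$,
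\[
|Q^n|\ge\sum_k\xi_kZ_k^n\ge\sum_k\xi_k(Z_k^n-Z_k^{n-t})\ge X-\eps t ,
\]
where $X$ is a sum of $t$ martingale differences. These are bounded by $J+1$ and have conditional variances at least $\delta^2/M$. Hence $\EE X^2\ge ct$, and $\EE X^4\le Ct^2$ by Azuma's inequality. H\"older's inequality now gives
\[
\EE X^+=\tfrac12\EE|X|\ge\frac{(\EE X^2)^{3/2}}{2(\EE X^4)^{1/2}}\ge c_3\sqrt t .
\]
Therefore $\EE|Q^n|\ge\EE(X-\eps t)^+\ge c_3\sqrt t-\eps t$.

If $\eps\le c_3/2$, take $t=\min\{n,\lfloor(c_3/(2\eps))^2\rfloor\}$, which gives the claim. If $\eps>c_3/2$, it is enough to note that $\EE|Q^n|\ge\delta$, because of the arrivals in the last slot. \qed

\end{document}
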